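\documentclass{amsart}
\usepackage{amssymb,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{hypothesis}[equation]{Hypothesis}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{question}[equation]{Question}

\newcommand{\kk}{\Bbbk}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\mfH}{\mathfrak{H}}
\newcommand{\hay}{\mathfrak{H}(Q)}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Oleft}{\mathcal{O}^{\mathrm{left}}}
\newcommand{\Oright}{\mathcal{O}^{\mathrm{right}}}
\newcommand{\Otrans}{\mathcal{O}^{\mathrm{trans}}}

\begin{document}

\title[Universality of face algebras]
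{A Short Proof of the Universality of Hayashi's Face Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Huang, Walton, Wicks, and Won that the left, right, and transposed universal quantum linear semigroupoids (UQSGds) of the path algebra of a finite quiver $Q$ exist and are isomorphic to Hayashi's face algebra $\hay$. The proof starts from the axioms of a weak bialgebra and is valid over every field. Its main step is to evaluate the counit on a product of four idempotents, which takes the place of the structure theory of counital subalgebras.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

This note concerns the universal quantum symmetries of path algebras. Manin \cite{Manin} attached universal coacting bialgebras to connected quadratic algebras. Huang, Walton, Wicks, and Won \cite{HWWW} extended this notion to non-connected graded algebras by means of weak bialgebras, and they determined the resulting objects for path algebras. Our aim is to derive their theorem directly from the axioms. We work over an arbitrary field $\kk$, and all tensor products are taken over $\kk$.

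\begin{notation}[$Q$, $Q_r$, $\kk Q$, $e_i$] \label{not:quiver}
Fix a finite quiver $Q$ with source and target maps $s$ and $t$. Write $Q_r$ for the set of paths of length $r$, and identify a vertex $i \in Q_0$ with its trivial path $e_i$. In the path algebra $\kk Q = \bigoplus_{r \geq 0} \kk Q_r$, the product $ab$ of two paths is their concatenation if $t(a) = s(b)$, and is $0$ otherwise. Paths have {\it unique factorization}: each element of $Q_{r+r'}$ equals $ab$ for exactly one pair $(a,b) \in Q_r \times Q_{r'}$. The letters $i,j,k,\ell,m,n$ denote vertices, and $a,b,c,d,u,v$ denote paths.
\end{notation}

We now state the definitions of \cite{HWWW} for the algebra $\kk Q$. By a {\it coaction} we always mean a comodule algebra structure; see Section~\ref{sec:wba} for this notion and for the counital subalgebras $H_s$ and $H_t$.

\begin{definition}[base preserving, transposed] \label{def:coactions}
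Let $H$ be a weak bialgebra.
\begin{enumerate}[(a)]
\item A left coaction $\lambda$, or a right coaction $\rho$, of $H$ on $\kk Q$ is {\it linear} if it preserves the grading. It then has unique {\it coefficients} $y_{a,b}$, or $w_{a,b}$, in $H$ given by
\begin{equation} \label{eq:coeffs}
\textstyle \lambda(a) = \sum_{b \in Q_r} y_{a,b} \otimes b, \qquad \rho(b) = \sum_{a \in Q_r} a \otimes w_{a,b} \qquad (a,b \in Q_r).
\end{equation}

\item A linear left (resp., right) coaction is {\it base preserving} if $\kk Q_0$ is isomorphic to $H_t$ (resp., $H_s$) as a left (resp., right) $H$-comodule algebra.

\item A pair $(\lambda,\rho)$ of linear coactions is {\it transposed} if $y_{a,b} = w_{a,b}$ for all pairs of vertices and all pairs of arrows.
\end{enumerate}
\end{definition}

Part (c) is \cite[Hypothesis~4.1(c)]{HWWW}, the setting in which the transposed case is proved there; see also Remark~\ref{rem:basis}.

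\begin{definition}[$\Oleft(\kk Q)$, $\Oright(\kk Q)$, $\Otrans(\kk Q)$] \label{def:UQSGd}
A weak bialgebra $\Ocal$ with a base preserving left coaction $\lambda^{\Ocal}$ on $\kk Q$ is the {\it left universal quantum linear semigroupoid (left UQSGd)} $\Oleft(\kk Q)$ if every base preserving left coaction $\lambda$ of a weak bialgebra $H$ on $\kk Q$ satisfies $\lambda = (\pi \otimes \id)\lambda^{\Ocal}$ for exactly one weak bialgebra map $\pi: \Ocal \to H$. The {\it right UQSGd} $\Oright(\kk Q)$ is defined in the same way, using right coactions and the equation $\rho = (\id \otimes \pi)\rho^{\Ocal}$. The {\it transposed UQSGd} $\Otrans(\kk Q)$ is defined using transposed pairs of base preserving coactions, with $\pi$ satisfying both equations.
\end{definition}

As usual, each UQSGd is unique up to isomorphism when it exists. Here is the result that we reprove.

\begin{theorem}[{\cite[Theorem~4.17]{HWWW}}] \label{thm:intro}
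Let $Q$ be any finite quiver. Then all three UQSGds of $\kk Q$ exist, and there are weak bialgebra isomorphisms
\[ \Oleft(\kk Q) \;\cong\; \Oright(\kk Q) \;\cong\; \Otrans(\kk Q) \;\cong\; \hay, \]
where $\hay$ is Hayashi's face algebra \textnormal{[Example~\ref{ex:hay}]}.
\end{theorem}

The face algebra has a basis $\{x_{a,b}\}$, and the only candidate for $\pi$ is $x_{a,b} \mapsto y_{a,b}$. The difficulty is to show that
\begin{equation} \label{eq:goal}
\textstyle y_{i,j}\, y_{k,\ell} = 0 \ \text{ for } j \neq \ell, \qquad \text{and} \qquad \sum_{i,j} y_{i,j} = 1_H.
\end{equation}
The proof in \cite{HWWW}, which is the only earlier proof known to us, obtains these relations by constructing bases of orthogonal idempotents for both $H_s$ and $H_t$ \cite[Proposition~4.9]{HWWW}. It draws on the general theory of these subalgebras: their description through $\Delta(1)$, their coproduct formulas, the fact that they commute, and the anti-isomorphism between them. Schauenburg's comparison of weak bialgebras with face algebras \cite{Sch98, Sch03} rests on the same theory.

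We use none of these results. If $z_i \in H_t$ is the image of $e_i$, then two applications of the counit axiom give
\[ \ep(z_j z_i z_k z_\ell) \;=\; \ep(z_j)\, \ep(y_{i,j}\, y_{k,\ell})\, \ep(z_\ell). \]
The case $j \neq \ell$ yields the first relation in \eqref{eq:goal}, and the case $i=j=k=\ell$ yields the second [Proposition~\ref{prop:key}]. This is the new ingredient. We also define $\pi$ on all paths at once. It is then a coalgebra map from the outset, and the two inductions on path length in \cite{HWWW} are not needed. Neither is the inner-faithfulness argument used there for the transposed case.

The plan of comparing coefficients and reducing to \eqref{eq:goal} is taken from \cite{HWWW}. Working with all paths at once is the standard Tannakian point of view: Pfeiffer \cite[Remark~3.3]{Pfe} describes $\hay$ as the coend of its comodules $\kk Q_r$, and Shimizu \cite{Shi} treats such coends over general base algebras.

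Section~\ref{sec:prelim} recalls weak bialgebras and checks the known properties of $\hay$ that we need. Theorem~\ref{thm:intro} is proved in Section~\ref{sec:main}, and Section~\ref{sec:further} poses a question about other bases.

\section{Preliminaries} \label{sec:prelim}

This section collects standard material on weak bialgebras [Section~\ref{sec:wba}] and on the face algebra of a quiver [Section~\ref{sec:hay}]. We include the short proofs to keep the note self-contained.

\subsection{Weak bialgebras} \label{sec:wba}
We write coproducts as $\Delta(h) = h_{(1)} \otimes h_{(2)}$.

\begin{definition}[$\ep_s$, $\ep_t$, $H_s$, $H_t$] \cite{BNS} \label{def:wba}
A {\it weak bialgebra} is a unital algebra $H$ with a coalgebra structure $(\Delta,\ep)$ such that, for all $f,g,h \in H$,
\begin{gather}
\Delta(gh) = \Delta(g)\Delta(h), \label{eq:ax-mult}\\
\ep(fgh) = \ep(fg_{(1)})\,\ep(g_{(2)}h) = \ep(fg_{(2)})\,\ep(g_{(1)}h), \label{eq:ax-counit}\\
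(\Delta \otimes \id)\Delta(1) = (\Delta(1) \otimes 1)(1 \otimes \Delta(1)) = (1 \otimes \Delta(1))(\Delta(1) \otimes 1). \label{eq:ax-unit}
\end{gather}
A {\it weak bialgebra map} is a map of unital algebras and of counital coalgebras. The {\it counital subalgebras} $H_s$ and $H_t$ are the images of the maps
\[ \ep_s(h) = 1_{(1)}\,\ep(h1_{(2)}) \qquad \text{and} \qquad \ep_t(h) = \ep(1_{(1)}h)\,1_{(2)}. \]
\end{definition}

A {\it left $H$-comodule algebra} is an algebra $A$ with a multiplicative comodule structure map $\lambda: A \to H \otimes A$ such that $\lambda(1) \in H_s \otimes A$. On the right, one asks that $\rho: A \to A \otimes H$ be multiplicative with $\rho(1) \in A \otimes H_t$. In Definition~\ref{def:coactions}(b), $H_t$ and $H_s$ carry the product and unit of $H$, and their coactions are the restrictions of $\Delta$. We need just one further fact about $H_t$.

\begin{lemma} \label{lem:nondeg}
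If $z \in H_t$ and $\ep(fz) = 0$ for all $f \in H$, then $z = 0$.
\end{lemma}

\begin{proof}
Write $z = \ep_t(h)$. By \eqref{eq:ax-counit} with $g = 1$, we have $\ep(fh) = \ep(f1_{(2)})\,\ep(1_{(1)}h) = \ep(fz) = 0$ for all $f$. Hence $z = \ep(1_{(1)}h)\,1_{(2)} = 0$.
\end{proof}

\subsection{The face algebra of a quiver} \label{sec:hay}
From now on, a symbol such as $x_{ac,bd}$ or $y_{ac,bd}$ stands for $0$ if $ac = 0$ or $bd = 0$. Sums over paths run over all paths of the appropriate length.

\begin{example}[$\hay$, $\lambda^{\mfH}$, $\rho^{\mfH}$] \cite[Example~1.1]{Hay} \label{ex:hay}
As an algebra, {\it Hayashi's face algebra} $\hay$ is the subalgebra $\bigoplus_{r} \kk Q_r \otimes \kk Q_r$ of $\kk Q \otimes \kk Q$. Its basis elements $x_{a,b} := a \otimes b$ satisfy
\begin{equation} \label{eq:hay-alg}
\textstyle x_{a,b}\, x_{c,d} = x_{ac,bd}, \qquad 1 = \sum_{i,j} x_{i,j},
\end{equation}
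so $\hay$ is generated by those $x_{a,b}$ with $a,b$ of length $0$ or $1$. The coalgebra structure is
\begin{equation} \label{eq:hay-coalg}
\textstyle \Delta(x_{a,b}) = \sum_u x_{a,u} \otimes x_{u,b}, \qquad \ep(x_{a,b}) = \delta_{a,b}.
\end{equation}
Thus $\kk Q$ is a left and a right $\hay$-comodule via
\[ \textstyle \lambda^{\mfH}(a) = \sum_b x_{a,b} \otimes b, \qquad \rho^{\mfH}(b) = \sum_a a \otimes x_{a,b}. \]
\end{example}

The next statement is known; compare \cite[Propositions~3.1 and~3.2]{Pfe} and \cite{HWWW}.

\begin{proposition} \label{prop:hay}
The face algebra $\hay$ is a weak bialgebra, and $(\lambda^{\mfH}, \rho^{\mfH})$ is a transposed pair of base preserving coactions on $\kk Q$.
\end{proposition}

\begin{proof}
Unique factorization gives
\[ \textstyle \Delta(x_{a,b})\Delta(x_{c,d}) = \sum_{u,v} x_{ac,uv} \otimes x_{uv,bd} = \Delta(x_{ac,bd}), \]
and it shows in the same way that $\lambda^{\mfH}$ and $\rho^{\mfH}$ are multiplicative. For $(f,g,h) = (x_{a,a'}, x_{b,b'}, x_{c,c'})$, all three expressions in \eqref{eq:ax-counit} equal $1$ if $(a,b,c) = (a',b',c')$, $ab \neq 0$, and $bc \neq 0$, and they equal $0$ otherwise. All three expressions in \eqref{eq:ax-unit} equal $\sum_{i,j,k,\ell} x_{i,j} \otimes x_{j,k} \otimes x_{k,\ell}$. So $\hay$ is a weak bialgebra.

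Put $\eta_j = \sum_i x_{i,j}$ and $\theta_j = \sum_k x_{j,k}$. Then $\Delta(1) = \sum_j \eta_j \otimes \theta_j$, which gives $\ep_s(x_{a,b}) = \delta_{a,b}\,\eta_{t(a)}$ and $\ep_t(x_{a,b}) = \delta_{a,b}\,\theta_{s(a)}$. Hence $\{\eta_j\}$ and $\{\theta_j\}$ are bases of $\hay_s$ and $\hay_t$, each consisting of orthogonal idempotents with sum $1$. The unit conditions hold since $\lambda^{\mfH}(1) = \sum_j \eta_j \otimes e_j$ and $\rho^{\mfH}(1) = \sum_j e_j \otimes \theta_j$. The algebra isomorphisms $e_j \mapsto \theta_j$ and $e_j \mapsto \eta_j$ are comodule maps since $\Delta(\theta_i) = \sum_j x_{i,j} \otimes \theta_j$ and $\Delta(\eta_j) = \sum_i \eta_i \otimes x_{i,j}$. The pair is transposed by construction.
\end{proof}

\section{The universal property of the face algebra} \label{sec:main}

Here we prove Theorem~\ref{thm:intro}. The work lies in the left-hand case, for which we fix the following data.

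\begin{hypothesis}[$H$, $y_{a,b}$, $z_i$] \label{hyp:left}
Let $\lambda$ be a base preserving left coaction of a weak bialgebra $H$ on $\kk Q$, with coefficients $y_{a,b}$ as in \eqref{eq:coeffs}. Let $z_i$ be the image of $e_i$ under an isomorphism of comodule algebras $\kk Q_0 \to H_t$. Thus the $z_i$ are nonzero elements of $H_t$, and
\begin{equation} \label{eq:z}
\textstyle z_i z_j = \delta_{i,j} z_i, \qquad \sum_i z_i = 1_H, \qquad \Delta(z_i) = \sum_j y_{i,j} \otimes z_j.
\end{equation}
\end{hypothesis}

Most of the relations of $\hay$ can be read off from the coaction.

\begin{lemma} \label{lem:coeffs}
Under Hypothesis~\ref{hyp:left}, for all $a,b \in Q_r$ and $c,d \in Q_{r'}$, we have
\begin{gather}
\textstyle \Delta(y_{a,b}) = \sum_u y_{a,u} \otimes y_{u,b}, \qquad \ep(y_{a,b}) = \delta_{a,b}, \label{eq:y-coalg}\\
y_{a,b}\, y_{c,d} = y_{ac,bd} \qquad \text{whenever } bd \neq 0. \label{eq:y-mult}
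\end{gather}
\end{lemma}

\begin{proof}
The equations \eqref{eq:y-coalg} restate that $\lambda$ is coassociative and counital. For \eqref{eq:y-mult}, compare the coefficients of the path $bd$ in $\lambda(a)\lambda(c) = \lambda(ac)$, using unique factorization.
\end{proof}

The remaining relations come from the counit axiom.

\begin{proposition} \label{prop:key}
Under Hypothesis~\ref{hyp:left}, we have
\begin{enumerate}[\upshape (a)]
\item $y_{i,j}\, y_{k,\ell} = 0$ for all vertices $i,j,k,\ell$ with $j \neq \ell$;
\item $\sum_{i,j} y_{i,j} = 1_H$.
\end{enumerate}
\end{proposition}

\begin{proof}
For every $h \in H$, the two forms of \eqref{eq:ax-counit}, together with \eqref{eq:z}, give
\begin{align}
\ep(h z_k z_\ell) &= \textstyle \sum_n \ep(h\, y_{k,n})\, \ep(z_n z_\ell) = \ep(h\, y_{k,\ell})\, \ep(z_\ell), \label{eq:right-end}\\
\ep(z_j z_i h) &= \textstyle \sum_m \ep(z_j z_m)\, \ep(y_{i,m}\, h) = \ep(z_j)\, \ep(y_{i,j}\, h). \label{eq:left-end}
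\end{align}
Each scalar $\ep(z_\ell)$ is nonzero. Otherwise \eqref{eq:right-end} with $k = \ell$ would give $\ep(hz_\ell) = 0$ for all $h$, and then $z_\ell = 0$ by Lemma~\ref{lem:nondeg}. Combining the two formulas, we get
\begin{equation} \label{eq:four}
\ep(z_j z_i z_k z_\ell)
\overset{\eqref{eq:left-end}}{=} \ep(z_j)\, \ep(y_{i,j}\, z_k z_\ell)
\overset{\eqref{eq:right-end}}{=} \ep(z_j)\, \ep(y_{i,j}\, y_{k,\ell})\, \ep(z_\ell).
\end{equation}

(a) Let $j \neq \ell$. Then $z_j z_i z_k z_\ell = 0$, so \eqref{eq:four} shows that $\ep(y_{i,j}\, y_{k,\ell}) = 0$ for all $i$ and $k$. Therefore
\[
\textstyle y_{i,j}\, y_{k,\ell} = (\id \otimes \ep)\Delta(y_{i,j}\, y_{k,\ell})
\overset{\eqref{eq:ax-mult},\,\eqref{eq:y-coalg}}{=} \sum_{m,n} y_{i,m}\, y_{k,n}\; \ep(y_{m,j}\, y_{n,\ell}) = 0.
\]

(b) By Lemma~\ref{lem:coeffs}, $\ep(y_{j,j}\, y_{j,j}) = \ep(y_{j,j}) = 1$. So \eqref{eq:four} with $i=j=k=\ell$ reads $\ep(z_j) = \ep(z_j)^2$, and thus $\ep(z_j) = 1$. Therefore
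\[
\textstyle 1_H = \sum_i z_i = \sum_i (\id \otimes \ep)\Delta(z_i) \overset{\eqref{eq:z}}{=} \sum_{i,j} y_{i,j}. \qedhere
\]
\end{proof}

We can now establish Theorem~\ref{thm:intro}, in the following form.

\begin{theorem} \label{thm:main}
With the coactions $\lambda^{\mfH}$ and $\rho^{\mfH}$, the face algebra $\hay$ is the left, the right, and the transposed UQSGd of $\kk Q$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:hay}, only the existence and uniqueness of the map $\pi$ in Definition~\ref{def:UQSGd} remain to be shown.

\smallskip

\noindent \underline{Left}. Assume Hypothesis~\ref{hyp:left}. Exactly one linear map $\pi: \hay \to H$ satisfies $\lambda = (\pi \otimes \id)\lambda^{\mfH}$, namely $\pi(x_{a,b}) = y_{a,b}$. It is a coalgebra map by \eqref{eq:y-coalg}, and it is unital by Proposition~\ref{prop:key}(b). Multiplicativity means that $y_{a,b}\, y_{c,d} = y_{ac,bd}$. If $bd \neq 0$, this is \eqref{eq:y-mult}. If $bd = 0$, then $t(b) \neq s(d)$, and Proposition~\ref{prop:key}(a) gives
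\[
y_{a,b}\, y_{c,d} \overset{\eqref{eq:y-mult}}{=} y_{a,b}\, \bigl(y_{t(a),t(b)}\; y_{s(c),s(d)}\bigr)\, y_{c,d} = 0 = y_{ac,bd}.
\]

\smallskip

\noindent \underline{Right}. Let $\rho$ be a base preserving right coaction of $H$, with coefficients $w_{a,b}$. Exactly one linear map $\pi'$ satisfies $\rho = (\id \otimes \pi')\rho^{\mfH}$, namely $\pi'(x_{a,b}) = w_{a,b}$. Let $H'$ be $H$ with its product and coproduct both reversed. The axioms are invariant under this reversal, and it interchanges $\ep_s$ and $\ep_t$. So $H'$ is a weak bialgebra with $H'_t = H_s$ and $H'_s = H_t$ as sets. Let $a^*$ denote the reverse of a path $a$, which is a path in the opposite quiver $Q^{\op}$. Flipping the tensor factors of $\rho$ then gives a base preserving left coaction $b^* \mapsto \sum_a w_{a,b} \otimes a^*$ of $H'$ on $\kk Q^{\op} \cong (\kk Q)^{\op}$.

By the left-hand case, $x_{b^*,a^*} \mapsto w_{a,b}$ is a weak bialgebra map $\mfH(Q^{\op}) \to H'$. By \eqref{eq:hay-alg} and \eqref{eq:hay-coalg}, $x_{a,b} \mapsto x_{b^*,a^*}$ is an isomorphism $\hay' \to \mfH(Q^{\op})$. Their composite $\pi'$ is a weak bialgebra map $\hay' \to H'$, and hence a weak bialgebra map $\hay \to H$.

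\smallskip

\noindent \underline{Transposed}. If $(\lambda,\rho)$ is a transposed pair of base preserving coactions, then the algebra maps $\pi$ and $\pi'$ above agree on the generators of $\hay$. So $\pi = \pi'$ satisfies both equations, and either equation determines it uniquely.
\end{proof}

We close the section with two comments on the argument and its setting.

\begin{remark} \label{rem:char}
The proof of \cite[Proposition~4.9(c)(v)]{HWWW} infers that a basis of idempotents of $\kk^{Q_0}$ is orthogonal from the fact that its sum is $1$. This is valid in characteristic $0$, but needs a further argument in positive characteristic: in characteristic $2$, consider $(1,0,1)$, $(0,1,1)$, and $(0,0,1)$ in $\kk^3$. Proposition~\ref{prop:key} involves no such step, and it confirms that the theorem holds over every field, as stated in \cite{HWWW}.
\end{remark}

\begin{remark} \label{rem:basis}
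The proof above shows that a transposed pair of base preserving coactions satisfies $y_{a,b} = w_{a,b}$ for paths of every length. So it is transposed in the sense of \cite[Definition~3.9]{HWWW} with respect to the basis of paths.

The basis has to be fixed independently of $H$, as it is in \cite[Hypothesis~4.1]{HWWW}. To see this, let $Q$ have one vertex and two loops $p,q$. Let $H = \kk[g]$ with $g$ grouplike, and set $\lambda(p) = g \otimes p$ and $\lambda(q) = 1 \otimes q$. Transposing $\lambda$ with respect to the words in $\{p,q\}$, and with respect to the words in $\{p,\, p+q\}$, gives two different right coactions:
\[ \rho(p) = p \otimes g, \qquad \widetilde{\rho}(p) = p \otimes g + (p+q) \otimes (g-1). \]
If the left and right coactions of $\Ocal$ have the same coefficients in some basis, then the equation $\lambda = (\pi \otimes \id)\lambda^{\Ocal}$ determines $(\id \otimes \pi)\rho^{\Ocal}$. So no such $\Ocal$ induces both $(\lambda,\rho)$ and $(\lambda,\widetilde{\rho})$.
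\end{remark}

\section{For further investigation: other bases} \label{sec:further}

Proposition~\ref{prop:key} uses that $\kk Q_0$ is spanned by orthogonal idempotents, and this forces the values of $\ep$ on $H_t$. For a noncommutative base, those values need not be determined by the algebra $H_t$ \cite[Section~5]{Sch03}. This suggests the following problem.

\begin{question}
Let $R$ be a separable algebra and let $M$ be a finite-dimensional $R$-bimodule. Suppose that we prescribe the linear form on $R \cong H_t$ induced by the counit. Does a basis-free version of \eqref{eq:four} give an equally direct construction of a universal weak bialgebra coacting on the tensor algebra $T_R(M)$?
\end{question}

\end{document}
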